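\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\g{{\mathfrak g}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ev{\operatorname{ev}}
\newcommand\pr{\operatorname{pr}}
\newcommand\Hinv{H^2_{\mathrm{inv}}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Invariant cocycles at roots of unity]
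{Invariant cocycles for quantum groups at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that invariant $2$-cocycles modulo coboundaries of central elements
form the group $H^2(P/Q;\K^*)$ in two settings: for modules over Lusztig's
quantum group, with $\K$ any algebraically closed field and $q\in\K^*$
arbitrary, and for the fusion category of any simple Lie algebra at any
positive level. In particular, all symmetric invariant cocycles are
coboundaries. It follows that a braided autoequivalence of such a fusion
category is determined by its action on simple objects. For simple Lie
algebras we also find all tensor autoequivalences of the module category;
exceptional ones occur only for $q^2=-1$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a complex semisimple Lie algebra with weight lattice $P$ and root
lattice $Q$. For $q\in\C^*$ not a nontrivial root of unity, Neshveyev and
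Tuset~\cite{NT1} proved that the identity functor on finite dimensional
admissible $U_q\g$-modules has only one braided tensor structure up to
isomorphism. In cohomological terms, symmetric invariant $2$-cocycles are
coboundaries of central elements. In~\cite{NT2} they dropped the symmetry
assumption and identified the invariant cohomology with $H^2(P/Q;\C^*)$.

At a root of unity there are two categories to consider. One is the
nonsemisimple category $\CC_q$ of modules over the quantum group with divided
powers. The other is the fusion category $\F$ obtained from its tilting
modules; for suitable $q$ this is the Wess--Zumino--Witten category
$\CC(\g,k)$. We show that the answer is the same for both.
Theorem~\ref{tMod} covers $\CC_q$ for every $q$ and in every characteristic.
Theorem~\ref{tFus} covers $\F$ for every simple $\g$ and every level $k\ge1$.

\smallskip

The closest earlier results known to us are the following. Davydov, Etingof
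and Nikshych~\cite{DEN} classified the autoequivalences of $\CC_q$ in
characteristic zero when the order $\ell$ of $q$ is odd, prime to the
determinant of the Cartan matrix (and to $3$ for $G_2$), and sufficiently
large; for $SL_N$, $Sp_N$ and $SO_N$ they need $\ell>N$. For simply connected
groups Theorem~\ref{tAut} removes all these restrictions, and it shows that
the answer can change when $q^2=-1$. Edie-Michell~\cite{EM} used planar
algebra presentations to prove that the invariant cohomology of $\CC(\g,k)$,
which he calls the group of gauge autoequivalences, is trivial in types $A$,
$B$, $C$ and $G$. Types $D$, $E$ and $F$ were left open there, and
Theorem~\ref{tFus} settles them. We do not address the separate question,
also raised in~\cite{EM}, of which automorphisms of the fusion ring of $\F$
come from autoequivalences.

\smallskip

Sections~\ref{sCoh} and~\ref{sMain} contain the definitions and the
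statements. In Section~\ref{sForget} we let an autoequivalence of $\CC_q$ act
on the forgetful functor. The idea of recovering this functor from tensor
products of large lowest and highest weight modules comes
from~\cite{KL,NT1}. In place of the comonoid used there we work with leading
terms of intertwiners, the expectation values of~\cite{EV}, which requires
neither semisimplicity nor a braiding. Theorem~\ref{tMod} is deduced in
Section~\ref{sMod}.

Large weights are not available in $\F$. There we view a cocycle as a
connection on the fusion graph of the module whose highest weight is the
highest short root. Flatness of this connection depends on the nonvanishing
of certain $6j$-symbols. We prove the latter in Section~\ref{sGraph}, using
Jantzen's translation functors~\cite{J} to move the question to an alcove
where it becomes easy. This step plays the role that the dynamical Weyl
group~\cite{EV} has for generic $q$. The proof of Theorem~\ref{tFus} is
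completed in Section~\ref{sFus}, and the last two sections give applications.

\section{Invariant cohomology}\label{sCoh}

Throughout, $\K$ is an algebraically closed field, and categories and functors
are $\K$-linear. We write $\iota$ for identity morphisms and suppress
associators.

An {\bf invariant $2$-cocycle} on a tensor category $\D$ is a natural family
of automorphisms $\E_{X,Y}$ of $X\otimes Y$ such that
\begin{equation}\label{eCoc}
(\E_{X,Y}\otimes\iota)\E_{X\otimes Y,Z}=(\iota\otimes\E_{Y,Z})\E_{X,Y\otimes Z}.
\end{equation}
A natural automorphism $a$ of the identity functor has the {\bf coboundary}
$(\partial a)_{X,Y}=(a_X\otimes a_Y)a_{X\otimes Y}^{-1}$. The group
$\Hinv(\D)$ of cocycles modulo coboundaries classifies tensor structures on
the identity functor. If $\D$ has a braiding $\sigma$, we call $\E$
{\bf symmetric} when $\sigma\E_{X,Y}=\E_{Y,X}\sigma$. For a category of
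modules, the automorphisms $a$ are the invertible central elements of the
endomorphism algebra of the forgetful functor, so these notions agree with
those of~\cite{NT1}.

Suppose $\D$ is faithfully graded by $P/Q$. A $\K^*$-valued $2$-cocycle $e$ on
$P/Q$ then defines an invariant cocycle $\E_e$, acting by $e(\lambda,\mu)$ on
tensor products of objects of degrees $\lambda$ and $\mu$. Recall that
passing to the commutator $e(\lambda,\mu)e(\mu,\lambda)^{-1}$ identifies
$H^2(P/Q;\K^*)$ with the group of alternating bicharacters of $P/Q$.

\begin{lemma}\label{lInj}
If $\D$ is braided, the map $H^2(P/Q;\K^*)\to\Hinv(\D)$ is injective. If it is
also surjective, every symmetric invariant cocycle is a coboundary.
\end{lemma}

\begin{proof}
Coboundaries are symmetric, so symmetry depends only on the cohomology class.
The cocycle $\E_e$ is symmetric exactly when the commutator of $e$ is trivial,
that is, when $e$ is a coboundary.
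\end{proof}

\section{Main results}\label{sMain}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\g$, $\omega_i$ the
fundamental weights, $\rho$ their sum, $P_+$ the set of dominant weights and
$W$ the Weyl group. We normalize the invariant form by $(\alpha,\alpha)=2$ for
the short roots of each simple factor; in simply laced factors all roots count
as short. Put $d_i=(\alpha_i,\alpha_i)/2$,
$\lambda(i)=\la\lambda,\alpha_i^\vee\ra$ and $a_{ij}=\alpha_j(i)$.

For $q\in\K^*$ let $\dot U_q$ be the specialization at $v=q$ of Lusztig's
modified quantum group over $\Z[v,v^{-1}]$, and let $\CC_q$ be the tensor
category of its finite dimensional unital modules
\cite[Chapters~23, 31]{L}. An object is a space
$X=\oplus_{\beta\in P}X(\beta)$ with operators $E_i^{(n)}$ and $F_i^{(n)}$.
The commutator $E_iF_i-F_iE_i$ acts on $X(\beta)$ by the quantum integer
$[\beta(i)]_{q_i}$, where $q_i=q^{d_i}$. As in~\cite{NT1}, the coproduct comes
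from
$$
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad
F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i.
$$
For $q=1$ we get the rational representations of the simply connected group
over $\K$.

The category $\CC_q$ is graded by $P/Q$. After a choice of a suitable root of
$q$ it has a braiding~$\sigma$ \cite[Chapter~32]{L}. We only need to know that
for $x\in X(\beta)$ and $y\in Y(\gamma)$ the component of $\sigma(x\otimes y)$
in $Y(\gamma)\otimes X(\beta)$ is $q^{(\beta,\gamma)}y\otimes x$.

\begin{theorem}\label{tMod}
For every semisimple $\g$ and every $q\in\K^*$, the map $e\mapsto\E_e$ induces
an isomorphism $H^2(P/Q;\K^*)\cong\Hinv(\CC_q)$. Every symmetric invariant
$2$-cocycle on $\CC_q$ is a coboundary.
\end{theorem}

To define the fusion categories, let $\g$ be simple, and assume that either
$\K=\C$ and $q^2$ has finite order $\ell$, or $\K$ has characteristic $\ell>0$
and $q=1$. Let $\phi$ be the highest short root and $D=\max d_i$. Let $\theta$
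be the highest root if $D$ divides $\ell$, and $\theta=\phi$ otherwise. The
{\bf level} is
$$
k=\frac{2\ell}{(\theta,\theta)}-\la\rho,\theta^\vee\ra-1,
$$
and we assume $k\ge1$. Put $\alpha_0=-\theta$,
$\lambda(0)=k-\la\lambda,\theta^\vee\ra$ and
$$
A=\{\lambda\in P:\ \lambda(j)\ge0\ \text{for}\ 0\le j\le r\}.
$$
The reflections $s_j\cdot\lambda=\lambda-(\lambda(j)+1)\alpha_j$ generate an
affine Weyl group $W_\ell$, the semidirect product of $W$ and a finite index
subgroup of $Q$. The set $A$ consists of the weights in its open fundamental
alcove. Write $V_\lambda$ for the Weyl module of highest weight $\lambda$ and
$L_\lambda$ for its simple head. We use the following standard facts;
see~\cite{AP,S} for $\K=\C$ and~\cite{GM,J} for positive characteristic.
\begin{itemize}
\item[(F1)] $\CC_q$ is the direct sum, over the orbits $W_\ell\cdot\lambda$,
of the subcategories $\CC[\lambda]$ of modules with composition factors
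$L_\mu$, $\mu\in W_\ell\cdot\lambda$. For $\lambda\in A$ we have
$V_\lambda=L_\lambda$.
\item[(F2)] Tilting modules are closed under tensor products. An
indecomposable tilting module has nonzero quantum dimension if and only if its
highest weight is in $A$. The quotient $\F$ of the category of tilting modules
by the negligible morphisms is a braided fusion category with simple objects
$V_\lambda$, $\lambda\in A$.
\item[(F3)] For $\lambda,\mu,\nu\in A$,
$$
\dim\Hom_\F(V_\nu,V_\lambda\otimes V_\mu)
=\sum_{w\in W_\ell}\operatorname{sgn}(w)\dim V_\mu(w\cdot\nu-\lambda).
$$
\end{itemize}
Since $A$ contains all minuscule weights, $\F$ is faithfully graded by $P/Q$.
The category $\CC(\g,k)$ corresponds to $q=\exp(\pi i/D(k+h^\vee))$, where
$h^\vee$ is the dual Coxeter number.

\begin{theorem}\label{tFus}
For every simple $\g$ and every $k\ge1$, the map $e\mapsto\E_e$ induces an
isomorphism $H^2(P/Q;\K^*)\cong\Hinv(\F)$. Thus $\Hinv(\F)$ has order two in
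type $D_{2n}$ and is trivial otherwise. Every symmetric invariant $2$-cocycle
on $\F$ is a coboundary.
\end{theorem}

Both proofs use some properties of Weyl modules that hold for all $\g$, $\K$
and $q$; see \cite[23.3, 31.2, 31.3]{L}. Fix highest weight vectors
$\xi_\lambda\in V_\lambda$. Let $\bar V_\lambda$ be the twist of $V_\lambda$
by the automorphism exchanging $E_i^{(n)}$ and $F_i^{(n)}$. It is generated by
the vector $\bar\xi_\lambda$ of weight $-\lambda$.
\begin{itemize}
\item[(W1)] The character of $V_\lambda$ is given by Weyl's formula.
Evaluation at $\xi_\lambda$ identifies $\Hom(V_\lambda,X)$ with the space of
vectors in $X(\lambda)$ killed by all $E_i^{(n)}$, $n\ge1$.
\item[(W2)] Evaluation at $\bar\xi_\lambda\otimes\xi_\nu$ identifies
$\Hom(\bar V_\lambda\otimes V_\nu,X)$ with
$$
X_{\lambda,\nu}=\{x\in X(\nu-\lambda):\ E_i^{(n)}x=0\ \text{for}\ n>\lambda(i),
\ \ F_i^{(n)}x=0\ \text{for}\ n>\nu(i)\}.
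$$
\end{itemize}
Note that $X_{\lambda,\lambda+\beta}=X(\beta)$ once all $\lambda(i)$ are
large. By (W1), a module with head $L_\lambda$ and the character of
$V_\lambda$ is isomorphic to $V_\lambda$. In particular, $\bar V_\lambda$ is a
Weyl module.

Let $\CC_{\le\lambda}$ consist of the modules with all weights $\le\lambda$.
For such a module $N$ let $\pr\colon N\to N(\lambda)$ be the weight
projection. If $N\in\CC_{\le\lambda}$, $M\in\CC_{\le\nu}$ and $m\in M(\nu)$,
the form of the coproduct gives
\begin{equation}\label{eTop}
E_i^{(n)}(x\otimes m)=E_i^{(n)}x\otimes m,\qquad
(\pr\otimes\iota)F_i^{(n)}=\pr\otimes F_i^{(n)}\ \ \text{on}\ N\otimes X.
\end{equation}
The {\bf symbol} of a weight preserving linear map $f\colon M\to N\otimes X$ is
$$
\la f\ra=(\pr\otimes\iota)f|_{M(\nu)}\colon M(\nu)\to N(\lambda)\otimes X(\nu-\lambda).
$$
When $M(\nu)$ and $N(\lambda)$ are lines with chosen bases, we regard it as a
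vector in $X$.

Let $H_\lambda$ be the dual of $\bar V_\lambda$, with evaluation
$\bar V_\lambda\otimes H_\lambda\to\K$. It has socle $L_\lambda$ and the
character of $V_\lambda$, and $\Hom(N,H_\lambda)\cong N(\lambda)^*$ for
$N\in\CC_{\le\lambda}$. By duality (W2) says that the symbol is an isomorphism
\begin{equation}\label{eSymb}
\Hom(V_\nu,H_\lambda\otimes X)\cong X_{\lambda,\nu}.
\end{equation}
Consequently a nonzero morphism $L_\nu\to L_\lambda\otimes X$ has nonzero
symbol.

\section{Action of an autoequivalence on the forgetful functor}\label{sForget}

Let $\Aut_0(\CC_q)$ be the group of isomorphism classes of tensor
autoequivalences that fix each $L_\lambda$ up to isomorphism. Consider such a
functor $\Phi$, with tensor structure
$\Phi_2\colon\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes Y)$. It preserves
characters, heads and duals, so it fixes $V_\lambda$, $\bar V_\lambda$ and
$H_\lambda$ up to isomorphism.

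Choose highest weight vectors $\xi'_\lambda\in\Phi(V_\lambda)(\lambda)$. For
$N\in\CC_{\le\lambda}$ we get natural isomorphisms
$$
t_\lambda\colon N(\lambda)\to\Phi(N)(\lambda),\qquad
t_\lambda(f\xi_\lambda)=\Phi(f)\xi'_\lambda\ \ \text{for}\ f\colon V_\lambda\to N.
$$
By naturality there are scalars $c(\lambda,\mu)\in\K^*$ with
$\Phi_2(t_\lambda\otimes t_\mu)=c(\lambda,\mu)t_{\lambda+\mu}$. As
in~\cite{NT1,NT2}, they form a $2$-cocycle on $P_+$, which can be changed by
any coboundary by rescaling the $\xi'_\lambda$. The $r$ generators of the
$c$-twisted monoid algebra of $P_+$ commute up to scalars. Passing to the
basis of ordered monomials, we may therefore assume that $c$ is a bicharacter,
and that $c=1$ if the commutator
$$
b_\Phi(\lambda,\mu)=c(\lambda,\mu)c(\mu,\lambda)^{-1}
$$
is trivial. We extend $c$ and $b_\Phi$ to bicharacters of $P$. The commutator
does not depend on any choices, and $\Phi\mapsto b_\Phi$ is a homomorphism on
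$\Aut_0(\CC_q)$.

For $x\in\Phi(X)(\beta)$ and $y\in\Phi(Y)(\gamma)$ put
$J(x\otimes y)=c(\beta,\gamma)^{-1}\Phi_2(x\otimes y)$. These linear
isomorphisms are natural and satisfy
\begin{equation}\label{eJ}
J(J\otimes\iota)=J(\iota\otimes J),\qquad J(t_\lambda\otimes t_\mu)=t_{\lambda+\mu}.
\end{equation}
For a morphism $f\colon M\to N\otimes X$ write $f'=J^{-1}\Phi(f)$.

\begin{proposition}\label{pPsi}
There are natural weight preserving linear isomorphisms
$\psi\colon X\to\Phi(X)$ such that
\begin{equation}\label{ePsi}
\la f'\ra t_\nu=(t_\lambda\otimes\psi)\la f\ra
\end{equation}
for all morphisms $f\colon M\to N\otimes X$ with $M\in\CC_{\le\nu}$ and
$N\in\CC_{\le\lambda}$.
\end{proposition}

\begin{proof}
By \eqref{eSymb}, the case $M=V_\nu$, $N=H_\lambda$ of \eqref{ePsi} defines a
linear map $\psi_{\lambda,\nu}\colon X_{\lambda,\nu}\to\Phi(X)(\nu-\lambda)$,
natural in $X$. It is injective, since $\la f'\ra$ is a nonzero multiple of
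the symbol of the morphism $\Phi_2^{-1}\Phi(f)$, to which \eqref{eSymb} also
applies. For general $M$ and $N$, compose $f$ with all morphisms $V_\nu\to M$
and $N\to H_\lambda$. This shows that $\la f\ra$ takes values in
$N(\lambda)\otimes X_{\lambda,\nu}$ and that \eqref{ePsi} holds with
$\psi=\psi_{\lambda,\nu}$.

For $\mu\in P_+$ the morphism
$\iota\otimes f\colon V_\mu\otimes M\to(V_\mu\otimes N)\otimes X$ has symbol
$\iota\otimes\la f\ra$, and
$(\iota\otimes f)'J=(J\otimes\iota)(\iota\otimes f')$. By \eqref{eJ} it
follows that $\psi_{\lambda+\mu,\nu+\mu}$ extends $\psi_{\lambda,\nu}$. So
these maps combine to an injective map $X\to\Phi(X)$, which is bijective
because the dimensions agree.
\end{proof}

\begin{lemma}\label{lPsi}
For $M\in\CC_{\le\nu}$ and $N\in\CC_{\le\lambda}$ we have
\begin{itemize}
\item[(i)] $\psi(x\otimes m)=J(\psi x\otimes\psi m)$ for $x\in X$ and $m\in M(\nu)$;
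\item[(ii)] $(\pr\otimes\iota)J^{-1}\psi=(\psi\otimes\psi)(\pr\otimes\iota)$
on $N\otimes X$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying \eqref{ePsi} to the identity $M\to\K\otimes M$, we see that
$\psi=t_\nu$ on $M(\nu)$.

For (i) we may assume that $x$ is the symbol of a morphism
$g\colon V_\eta\to H_\mu\otimes X$. Apply \eqref{ePsi} to
$g\otimes\iota\colon V_\eta\otimes M\to H_\mu\otimes(X\otimes M)$ and to $g$.
Since $(g\otimes\iota)'J=(\iota\otimes J)(g'\otimes\iota)$, evaluation at
$\xi'_\eta\otimes t_\nu m$ gives (i).

For (ii) write a weight vector $z\in N\otimes X$ as the symbol of
$g\colon V_\eta\to H_\mu\otimes(N\otimes X)$. Let $h$ be the same morphism
with its target bracketed as $(H_\mu\otimes N)\otimes X$. Then $h$ has symbol
$(\pr\otimes\iota)z$, and $h'=(J\otimes\iota)(\iota\otimes J^{-1})g'$.
Comparing \eqref{ePsi} for $g$ and $h$, we get (ii) at $z$.
\end{proof}

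\begin{lemma}\label{lComm}
There are scalars $z^\pm_{i,n}\in\K^*$ such that for all $X$ and $x\in X(\beta)$
$$
\psi E_i^{(n)}x=z^+_{i,n}\,c(\alpha_i,\beta)^{-n}E_i^{(n)}\psi x,\qquad
\psi F_i^{(n)}x=z^-_{i,n}\,c(\beta,\alpha_i)^{n}F_i^{(n)}\psi x.
$$
\end{lemma}

\begin{proof}
Write $E=E_i^{(n)}$, $F=F_i^{(n)}$ and $\alpha=\alpha_i$. The space
$\bar V_\lambda(n\alpha-\lambda)$ is spanned by $E\bar\xi_\lambda$, and
$V_\nu(\nu-n\alpha)$ is spanned by $F\xi_\nu$. As $\Phi$ fixes these modules,
there are scalars with
$\psi E\bar\xi_\lambda=a^+(\lambda)E\psi\bar\xi_\lambda$ and
$\psi F\xi_\nu=a^-(\nu)F\psi\xi_\nu$.

Let $\lambda$ be large and $\nu=\lambda+\beta$. Choose
$g\colon\bar V_\lambda\otimes V_\nu\to X$ with
$g(\bar\xi_\lambda\otimes\xi_\nu)=x$. By \eqref{eTop} and Lemma~\ref{lPsi}(i),
\begin{align*}
\psi Ex&=a^+(\lambda)c(n\alpha-\lambda,\nu)^{-1}
E\,\Phi(g)\Phi_2(\psi\bar\xi_\lambda\otimes\psi\xi_\nu)\\
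&=a^+(\lambda)c(\alpha,\nu)^{-n}E\psi x.
\end{align*}
Next choose $f\colon V_\nu\to H_\lambda\otimes X$ with
$(\pr\otimes\iota)f\xi_\nu=\zeta\otimes x$, $\zeta\ne0$. By \eqref{eTop} and
Lemma~\ref{lPsi}(ii),
\begin{align*}
\psi\zeta\otimes\psi Fx
&=a^-(\nu)c(\lambda,\beta-n\alpha)(\pr\otimes F)\Phi_2^{-1}\Phi(f)\psi\xi_\nu\\
&=a^-(\nu)c(\lambda,\alpha)^{-n}\,\psi\zeta\otimes F\psi x.
\end{align*}
These are the required identities, with constants
$a^+(\lambda)c(\alpha,\lambda)^{-n}$ and $a^-(\nu)c(\nu,\alpha)^{-n}$. Using
one fixed $x$ with $Ex\ne0$ and $Fx\ne0$, we see that these constants are
nonzero and the same for all large $\lambda$ and $\nu$.
\end{proof}

\section{Proof of the theorem for module categories}\label{sMod}

\begin{proposition}\label{pInj}
The homomorphism $\Phi\mapsto b_\Phi$ is injective on $\Aut_0(\CC_q)$.
\end{proposition}

\begin{proof}
Assume $b_\Phi=1$, so that $c=1$. In $V_{n\omega_i}$ the highest weight vector
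$\xi$ satisfies $E_iF_i^{(n)}\xi=F_i^{(n-1)}\xi\ne0$. Hence
$z^+_{i,1}z^-_{i,n}=z^-_{i,n-1}$, where $z^\pm_{i,0}=1$. The module
$\bar V_{n\omega_i}$ gives the same relation with the signs exchanged.
Therefore $z^\pm_{i,n}=(z^+_{i,1})^{\pm n}$.

Choose a character $\chi$ of $P$ with $\chi(\alpha_i)=z^+_{i,1}$, and multiply
$\psi$ by $\chi(\beta)^{-1}$ on vectors of weight $\beta$. By
Lemma~\ref{lComm} the new $\psi$ is a natural isomorphism of modules, and
Lemma~\ref{lPsi}(i) remains true.

Consider the modules $Y$ such that
$\psi_{X\otimes Y}=\Phi_2(\psi_X\otimes\psi_Y)$ for all $X$. They include the
Weyl modules, because both sides are morphisms and they agree on
$X\otimes\xi_\nu$, which generates $X\otimes V_\nu$. The class of such $Y$ is
closed under tensor products, direct sums and quotients. By (W2) it contains
every module. Thus $\Phi$ is isomorphic to the identity as a tensor functor.
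\end{proof}

\begin{lemma}\label{lSigns}
There are signs $\eps_i=\pm1$ such that
$b_\Phi(\beta,\alpha_i)=\eps_i^{\beta(i)}$ for all $\beta\in P$. We have
$\eps_i=1$ if $q_i^2\ne-1$, and also if the underlying functor of $\Phi$ is
the identity.
\end{lemma}

\begin{proof}
Put $z=z^+_{i,1}z^-_{i,1}c(\alpha_i,\alpha_i)$. Lemma~\ref{lComm} shows that on
vectors of weight $\beta$
\begin{equation}\label{eEF}
\psi E_iF_i=z\,b_\Phi(\beta,\alpha_i)E_iF_i\psi,\qquad
\psi F_iE_i=z\,b_\Phi(\beta,\alpha_i)F_iE_i\psi.
\end{equation}
Subtracting, we get $z\,b_\Phi(\beta,\alpha_i)=1$ whenever
$[\beta(i)]_{q_i}\ne0$. The weights with $\beta(i)=1$ show that
$b_\Phi(\beta,\alpha_i)=\eps_i^{\beta(i)}$ for all $\beta$, with
$\eps_i=z^{-1}$. Then $\beta(i)=-1$ gives $\eps_i^2=1$, and $\beta(i)=2$ gives
$\eps_i=1$ unless $q_i+q_i^{-1}=0$.

Now let the underlying functor be the identity. Take
$X=V_{\omega_i}\otimes V_{\omega_i}$ and $\beta=2\omega_i-\alpha_i$, so that
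$\beta(i)=0$. By naturality $\psi$ preserves every submodule of
$X^{\oplus n}$, in particular the one generated by a tuple of basis vectors of
$X(\beta)$. So $\psi$ acts on $X(\beta)$ as an element of $\dot U_q$ of weight
zero. The only weight of $X$ above $\beta$ is $\beta+\alpha_i$, so by the
triangular decomposition this element acts as a linear combination of $1$ and
$F_iE_i$. Thus $\psi$ commutes with $F_iE_i$ on $X(\beta)$. The latter
operator is nonzero, since it maps $F_i\xi_{\omega_i}\otimes\xi_{\omega_i}$ to
$F_i(\xi_{\omega_i}\otimes\xi_{\omega_i})\ne0$. Hence \eqref{eEF} gives $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMod}]
Let $\Phi$ be the identity functor with $\Phi_2=\E$. By Lemma~\ref{lSigns} the
bicharacter $b_\Phi$ descends to $P/Q$, so it is the commutator of a cocycle
$e$ on $P/Q$. By Proposition~\ref{pInj} the cocycle $\E\E_e^{-1}$ is a
coboundary. It remains to apply Lemma~\ref{lInj}.
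\end{proof}

\section{The fusion graph of the highest short root}\label{sGraph}

We turn to the setting of Theorem~\ref{tFus}. In this section we assume that
$\phi\in A$ and put $V=V_\phi$. This module is simple and self-dual. Its
weights are the short roots, with multiplicity one, and $0$, with multiplicity
the number $r_s$ of short simple roots. Call two weights {\bf adjacent} if
they differ by a short root. We will use that
\begin{equation}\label{eShort}
|\la\beta,\alpha^\vee\ra|\le1\quad\text{if $\beta$ is a short root and
$\alpha\ne\pm\beta$ is a root}.
\end{equation}
For $\lambda,\nu\in A$ put $N(\lambda,\nu)=\Hom_\F(V_\nu,V_\lambda\otimes V)$.

\begin{lemma}\label{lDim}
Let $\lambda\ne\nu$ be in $A$. If $\beta$ is a weight of $V$ and
$\lambda+\beta\in W_\ell\cdot\nu$, then $\lambda+\beta=\nu$. The space
$N(\lambda,\nu)$ is one-dimensional if $\lambda$ and $\nu$ are adjacent, and
zero otherwise. Moreover,
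\begin{equation}\label{eLoop}
\dim N(\lambda,\lambda)=r_s-\#\{0\le j\le r:\ \alpha_j\ \text{is short},\ \lambda(j)=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\lambda+\beta$ lies in $W_\ell\cdot A$ but not in $A$. It is not
fixed by any $s_j$, so $(\lambda+\beta)(j)\le-2$ for some $j$. By
\eqref{eShort} this means that $\beta=-\alpha_j$ and $\lambda(j)=0$, in which
case $\lambda+\beta=s_j\cdot\lambda$. This gives the first claim, and the rest
follows from (F3).
\end{proof}

Types $A_1$ and $C_2$ are counted below as $B_1$ and $B_2$.

\begin{lemma}\label{lFlat}
The intersection of $A$ with each coset of $Q$ is connected under adjacency.
Let $\tau$ be a $\K^*$-valued function on pairs of adjacent elements of $A$
such that
\begin{itemize}
\item[(a)] $\tau(\lambda,\nu)\tau(\nu,\lambda)=1$;
\item[(b)] $\tau(\lambda,\kappa)\tau(\kappa,\nu)=\tau(\lambda,\nu)$ for pairwise
adjacent $\lambda,\kappa,\nu$;
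\item[(c)] in type $B_r$,
$\tau(\lambda,\kappa)\tau(\kappa,\nu)=\tau(\lambda,\kappa')\tau(\kappa',\nu)$
whenever both sides are defined and $\kappa+\kappa'=\lambda+\nu$.
\end{itemize}
Then $\tau(\lambda,\nu)=a(\lambda)a(\nu)^{-1}$ for a function $a\colon A\to\K^*$.
\end{lemma}

\begin{proof}
In type $B_r$ the short roots are $\pm e_i$ in the usual coordinates. For each
$\lambda\in A$ other than $0$ and $(\frac12,\dots,\frac12)$, some $\lambda-e_i$
is in $A$. If $\lambda-e_i$ and $\lambda-e_j$ are in $A$ and $i\ne j$, then so
is their coordinatewise minimum $\lambda-e_i-e_j$. Put $a=1$ at the two
minimal weights and $a(\lambda)=\tau(\lambda,\lambda-e_i)a(\lambda-e_i)$. By
(c) and induction this does not depend on $i$, and both claims follow.

In the other types the short roots form an irreducible simply laced root
system spanning~$Q$. The reflections in the faces of the simplex
$\{x\in P\otimes\R: x(j)\ge0,\ 0\le j\le r\}$ generate an affine Weyl group
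that preserves each coset of $Q$ in $P$. Every $\mu\in P$ is conjugate under
it to a unique $[\mu]\in A$. Its mirrors have equations
$\la x,\alpha^\vee\ra=n$ with $\alpha$ a root and $n\in\Z$. If a mirror
strictly separates adjacent weights $\mu$ and $\mu'$, then by \eqref{eShort}
its reflection exchanges them, so $[\mu]=[\mu']$. Otherwise they lie in one
closed alcove, so $[\mu]$ and $[\mu']$ are adjacent. This proves
connectedness.

Extend $\tau$ to all adjacent pairs in $P$ by
$\tau(\mu,\mu')=\tau([\mu],[\mu'])$, where $\tau(\lambda,\lambda)=1$. The
extension still satisfies (a) and (b). We have to show that its product along
any closed path in $P$ is~$1$. For this it suffices to check that the group
with generators $g_\beta$, indexed by the short roots, and relations
$g_\beta g_{-\beta}=1$ and $g_\beta g_\gamma=g_{\beta+\gamma}$ (for
$\beta+\gamma$ a short root) maps isomorphically onto $Q$.

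The relations show that $g_\beta$ and $g_\gamma$ commute if
$(\beta,\gamma)\ne0$. Let $(\beta,\gamma)=0$. The span of the short roots not
orthogonal to $\beta$ is stable under all short reflections, so it is the
whole space. Hence there is a short root $\delta$ with $(\delta,\beta)=1$ and
$(\delta,\gamma)\ne0$. Then $g_\gamma$ commutes with both factors of
$g_\beta=g_\delta g_{\beta-\delta}$. So the group is abelian. It is generated
by the $r$ elements corresponding to a base of the short root system, and it
maps onto $Q\cong\Z^r$. The map is therefore an isomorphism.
\end{proof}

For adjacent $\lambda,\nu\in A$ let
$T_\lambda^\nu\colon\CC[\lambda]\to\CC[\nu]$ be the exact functor sending $X$
to the component of $X\otimes V$ in $\CC[\nu]$. For a path
$\pi=(\lambda_0,\dots,\lambda_n)$ in $A$ let $T_\pi$ be the composition of
these functors, so that $T_\pi X$ is a natural direct summand of
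$X\otimes V^{\otimes n}$. Let $W_\ell^+$ be the set of $w\in W_\ell$ with
$w\cdot A\subset P_+$. The simple objects of $\CC[\lambda]$ are
$L_{w\cdot\lambda}$, $w\in W_\ell^+$, and every element of $W$ is the linear
part $\bar w$ of some $w\in W_\ell^+$. Part (i) of the next lemma is a case of
the translation principle \cite[II.7]{J}; we include a proof to cover all
$\ell$.

\begin{lemma}\label{lTrans}
Let $\pi$ and $\pi'$ be paths in $A$ from $\lambda$ to $\nu$.
\begin{itemize}
\item[(i)] For $w\in W_\ell^+$ we have $T_\pi L_{w\cdot\lambda}\cong L_{w\cdot\nu}$
and $T_\pi V_{w\cdot\lambda}\cong V_{w\cdot\nu}$.
\item[(ii)] If a natural transformation $\eta\colon T_\pi\to T_{\pi'}$ is
nonzero on some simple module, then it is nonzero on $L_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to consider $T=T_\lambda^\nu$. Put $T'=T_\nu^\lambda$. We have
$\ch(V_\mu\otimes V)=\sum_\beta\dim V(\beta)\chi_{\mu+\beta}$, with
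$\chi_{\mu+\beta}$ given by Weyl's formula. Since
$w\cdot\lambda+\beta=w\cdot(\lambda+\bar w^{-1}\beta)$, Lemma~\ref{lDim} gives
$\ch TV_{w\cdot\lambda}=\ch V_{w\cdot\nu}$. So $T$ and $T'$ induce mutually
inverse maps of Grothendieck groups. Being exact, they cannot decrease length,
and hence they induce mutually inverse bijections on simple objects. The
highest weight of $TL_{w\cdot\lambda}$ is at most $w\cdot\nu$, and bijectivity
gives equality by induction on $w\cdot\nu$. Finally, $T'$ is adjoint to $T$
because $V$ is self-dual. Thus $TV_{w\cdot\lambda}$ has head $L_{w\cdot\nu}$,
so it is the Weyl module.

(ii) Take a minimal $\mu=w\cdot\lambda$ with $\eta_{L_\mu}\ne0$. By (i),
$\eta_{V_\mu}$ is a morphism between two copies of $V_{w\cdot\nu}$ that is
nonzero on the head, so it is an isomorphism. For a submodule
$X\subset V_\mu$ the morphism $\eta_X$ is then injective, and it is bijective
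since $\dim T_\pi X=\dim T_{\pi'}X$. Hence $\eta$ is invertible on every
composition factor of $V_\mu$. By minimality $V_\mu$ is simple, and therefore
tilting. Its quantum dimension
$\prod_{\alpha>0}[(\mu+\rho,\alpha)]_q/[(\rho,\alpha)]_q$ is nonzero, because
$\mu$ lies on no mirror of $W_\ell$. By (F2) we get $\mu\in A$, that is,
$\mu=\lambda$.
\end{proof}

For adjacent $\lambda,\nu\in A$ identify $T_\lambda^\nu V_\lambda$ with
$V_\nu$, and let
$$
f_{\lambda\nu}\colon V_\nu\to V_\lambda\otimes V,\qquad
p_{\lambda\nu}\colon V_\lambda\otimes V\to V_\nu
$$
be the inclusion and the projection. As $p_{\lambda\nu}f_{\lambda\nu}=\iota$,
each is a basis of its morphism space both in $\CC_q$ and in $\F$.

\begin{proposition}\label{pSixj}
{\rm(i)} If $\lambda,\kappa,\nu\in A$ are pairwise adjacent, there is a
morphism $h\colon V\to V\otimes V$ such that
$$
(p_{\lambda\kappa}\otimes\iota)(\iota\otimes h)f_{\lambda\nu}\in\K^*f_{\kappa\nu}.
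$$
{\rm(ii)} If $(\lambda,\kappa,\nu)$ and $(\lambda,\kappa',\nu)$ are paths in
$A$ with $\kappa+\kappa'=\lambda+\nu$, then
$$
(p_{\lambda\kappa'}\otimes\iota)(\iota\otimes\sigma)
(f_{\lambda\kappa}\otimes\iota)f_{\kappa\nu}\in\K^*f_{\kappa'\nu}.
$$
\end{proposition}

\begin{proof}
(i) The roots $\kappa-\lambda$ and $\kappa-\nu$ have inner product $1$.
Conjugate this pair by $W$ to $(\phi,\gamma)$. Using the stabilizer of $\phi$,
we may assume that $\gamma(j)\le0$ for all $j\ge1$ with $\phi(j)=0$. Since
$(\gamma,\phi)=1$, we have $\gamma=\alpha_i+\delta$, where $d_i=\phi(i)=1$ and
$\delta$ is a sum of simple roots orthogonal to $\phi$. Then
$(\gamma,\delta)\le0$, so
$2=(\gamma-\delta,\gamma-\delta)\ge2+(\delta,\delta)$ and $\delta=0$. Hence
there is $w\in W_\ell^+$ such that, with $\mu=w\cdot\lambda$,
$$
w\cdot\kappa=\mu+\phi,\qquad w\cdot\nu=\mu+\phi-\alpha_i.
$$

The operators $E_j^{(n)}$ and $F_j^{(n)}$ vanish on $V(0)$ if $n\ge2$ or
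$\alpha_j$ is long. As $V$ is simple, it has no lowest weight vector of weight
$0$. So the operators $F_j$ map $V(0)$ injectively into the sum of the $r_s$
lines $V(-\alpha_j)$, and hence bijectively. We obtain a basis $\{x_j\}$ of
$V(0)$, indexed by the short simple roots, such that
\begin{equation}\label{eBasis}
F_jx_j\ne0,\qquad F_lx_j=E_lx_j=0\ \ \text{for}\ l\ne j.
\end{equation}
Here $E_lx_j=0$ holds because, in rank one, a lowest weight vector of weight
zero spans a trivial module. By \eqref{eSymb} there is
$h\colon V\to V\otimes V$ with symbol $x_i$.

Composing $\iota\otimes h$ with the natural inclusion and projection, we get
$\eta\colon T_{(\lambda,\nu)}\to T_{(\lambda,\kappa,\nu)}$. The morphism in
the statement is $\eta_{L_\lambda}$, so by Lemma~\ref{lTrans} it suffices to
show that $\eta_{L_\mu}\ne0$. The latter is the composition
$$
L_{\mu+\phi-\alpha_i}\xrightarrow{\ f\ }L_\mu\otimes V
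\xrightarrow{\iota\otimes h}L_\mu\otimes V\otimes V
\xrightarrow{p\otimes\iota}L_{\mu+\phi}\otimes V,
$$
with $f$ injective and $p$ surjective. The symbol of $f$ is a nonzero multiple
of $F_i\xi_\phi$, and $p$ is bijective on the weight space of weight
$\mu+\phi$. So the symbol of the composition is, up to a nonzero factor,
$$
(\pr\otimes\iota)h(F_i\xi_\phi)=\xi_\phi\otimes F_ix_i\ne0,
$$
where we used \eqref{eTop}.

(ii) Similarly, $\iota\otimes\sigma$ defines
$\eta\colon T_{(\lambda,\kappa,\nu)}\to T_{(\lambda,\kappa',\nu)}$. Choose
$w\in W_\ell^+$ such that $\bar w$ maps $\nu-\kappa=\kappa'-\lambda$ to $\phi$.
Put $\mu=w\cdot\lambda$ and $\beta=\bar w(\kappa-\lambda)$. Then
$\eta_{L_\mu}$ is the composition
$$
L_{\mu+\beta+\phi}\to L_{\mu+\beta}\otimes V
\xrightarrow{(\iota\otimes\sigma)(f\otimes\iota)}L_\mu\otimes V\otimes V
\xrightarrow{p\otimes\iota}L_{\mu+\phi}\otimes V,
$$
where the first arrow and $f\colon L_{\mu+\beta}\to L_\mu\otimes V$ are
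injective. Up to a nonzero factor its symbol is
$(\pr\otimes\iota)\sigma(\la f\ra\otimes\xi_\phi)
=q^{(\beta,\phi)}\xi_\phi\otimes\la f\ra\ne0$.
\end{proof}

\section{Proof of the theorem for fusion categories}\label{sFus}

Let $\E$ be an invariant cocycle on $\F$. Constants are coboundaries, so we
may assume that $\E_{X,Y}=\iota$ if $X$ or $Y$ is the unit object. Until the
proof of Theorem~\ref{tFus} we keep the assumption $\phi\in A$.

By \eqref{eCoc}, iterating $\E$ gives an automorphism $\E^{(n)}$ of any
$n$-fold tensor product, independent of the bracketing, with
$\E^{(0)}=\E^{(1)}=\iota$. For
$f\colon X_1\otimes\dots\otimes X_m\to Y_1\otimes\dots\otimes Y_n$ put
$$
f^\E=\E^{(n)}f(\E^{(m)})^{-1}.
$$
This operation respects compositions and, by naturality of $\E$, tensor
products. We say that $f$ has {\bf eigenvalue} $z$ if $f^\E=zf$. Eigenvalues
multiply under both operations. If $X\otimes Y$ is multiplicity free, then
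$\End_\F(X\otimes Y)$ is commutative, so all its elements have eigenvalue~$1$.

\begin{lemma}\label{lLoops}
There is $t\in\K^*$ such that every element of every $N(\lambda,\lambda)$ has
eigenvalue $t$.
\end{lemma}

\begin{proof}
By \eqref{eSymb} and \eqref{eBasis}, the space
$\Hom_{\CC_q}(V_\lambda,V_\lambda\otimes V)$ has a basis of morphisms
$h_{\lambda,i}$ with symbols $x_i$, where $\alpha_i$ is a short simple root
and $\lambda(i)>0$. For such $i$ the weights $\omega_i$ and $\lambda-\omega_i$
are in $A$. Let $m\colon V_\lambda\to V_{\lambda-\omega_i}\otimes V_{\omega_i}$
map $\xi_\lambda$ to $\xi_{\lambda-\omega_i}\otimes\xi_{\omega_i}$. Since
$V_\lambda\cong H_\lambda$, it has a left inverse $p$, and both $m$ and $p$
span their morphism spaces. They therefore have mutually inverse eigenvalues.
Comparing symbols, we get
$$
h_{\lambda,i}=(p\otimes\iota)(\iota\otimes h_{\omega_i,i})m.
$$
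So it is enough to prove that the nonzero spaces $N(\omega_i,\omega_i)$, which
are one-dimensional, all have the same eigenvalue. We may assume that there is
at least one such space.

Let $\varpi$ be a nonzero minuscule weight if $P\ne Q$, and let $\varpi=\phi$
in types $E_8$, $F_4$ and $G_2$. In both cases $\varpi$ is the fundamental
weight of a short simple root. Moreover,
$\la\varpi,\theta^\vee\ra\le\la\omega_i,\theta^\vee\ra$ for all $i$: in the
first case the left side is $1$, and in the second $\phi\le\omega_i$. Hence
$\varpi\in A$, and \eqref{eLoop} shows that $N(\varpi,\varpi)$ is
one-dimensional. Put $X=V_\varpi$. Then $\Hom_\F(V\otimes X,X)$ is spanned by
one nonzero morphism $g$, with some eigenvalue $z$.

Let $Y=V_{\omega_i}$ and $0\ne f\in N(\omega_i,\omega_i)$. The object
$Y\otimes X$ of $\F$ is multiplicity free. This follows from \eqref{eSymb} if
$\varpi$ is minuscule, and from Lemma~\ref{lDim} if $\varpi=\phi$. So its
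endomorphism $(\iota\otimes g)(f\otimes\iota)$ has eigenvalue $1$. This
endomorphism is nonzero, since under duality it corresponds to a composition
$Y^*\otimes Y\to V\to X\otimes X^*$ of nonzero morphisms through a simple
object. Thus $f$ has eigenvalue $z^{-1}$, independently of $i$.
\end{proof}

\begin{lemma}\label{lTriv}
After multiplication by a coboundary, $\E_{X,V}=\iota$ for all $X$.
\end{lemma}

\begin{proof}
For adjacent $\lambda,\nu\in A$ let $u(\lambda,\nu)$ be the eigenvalue of
$f_{\lambda\nu}$, so that $p_{\lambda\nu}$ has eigenvalue
$u(\lambda,\nu)^{-1}$. Let $d^{-1}$ be the eigenvalue of the evaluation
$\ev\colon V\otimes V\to\K$. For any $\lambda,\nu\in A$ and any nonzero
$f\in N(\lambda,\nu)$, the morphism
$(\iota\otimes\ev)(f\otimes\iota)\colon V_\nu\otimes V\to V_\lambda$ is
nonzero, so it has a right inverse in $N(\nu,\lambda)$. Hence
$u(\lambda,\nu)u(\nu,\lambda)=d$ for adjacent weights, and $t^2=d$ if some
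$N(\lambda,\lambda)$ is nonzero. If all $N(\lambda,\lambda)$ vanish, we are
free to choose $t$ with $t^2=d$.

The function $\tau=u/t$ thus satisfies condition (a) of Lemma~\ref{lFlat}. The
morphism $h$ of Proposition~\ref{pSixj}(i) defines an element of
$N(\phi,\phi)$, so it has eigenvalue $t$. That proposition therefore gives
$$
u(\lambda,\kappa)^{-1}\,t\,u(\lambda,\nu)=u(\kappa,\nu),
$$
which is (b). In type $B_r$ we have $r_s=1$, so $V\otimes V$ is multiplicity
free and its braiding has eigenvalue $1$. Proposition~\ref{pSixj}(ii) then
gives (c).

Hence $u(\lambda,\nu)=t\,a(\lambda)a(\nu)^{-1}$ for a function $a$, which we
normalize by $a(0)=1$. From $u(0,\phi)=1$ we get $a(\phi)=t$. Regard $a$ as an
automorphism of the identity functor. Then $\partial a$ acts on
$N(\lambda,\nu)$ by $a(\lambda)a(\phi)a(\nu)^{-1}$. This agrees with the
action of $\E$, also for $\lambda=\nu$. So $\E(\partial a)^{-1}$ has the
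required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tFus}]
By Lemma~\ref{lInj} we only have to show that $\E$ is cohomologous to some
$\E_e$. The number $\la\phi,\theta^\vee\ra$ is $2$ if $\theta=\phi$ and $1$
otherwise. So if $\phi\notin A$, then $\theta=\phi$, $k=1$, and $A$ consists
of $0$ and the minuscule weights, one in each coset of $Q$. In this case
$V_\lambda\otimes V_\lambda^*$ is a multiple of the unit object, hence the
unit object itself. The simple objects then form the group $P/Q$, and the
claim is clear.

Let $\phi\in A$, and normalize $\E$ as in Lemma~\ref{lTriv}. By \eqref{eCoc},
the objects $Z$ with $\E_{X,Z}=\iota$ for all $X$ are closed under tensor
products, as well as under sums and summands. By the connectedness in
Lemma~\ref{lFlat} they include all objects of degree $0\in P/Q$. For these
$Z$ the cocycle identity becomes
\begin{equation}\label{eDeg}
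\E_{X,Y\otimes Z}=\E_{X,Y}\otimes\iota.
\end{equation}
Let $X=V_\lambda$, $Y=V_\mu$ and $Z=Y^*\otimes Y$, and let
$m\colon\K\to Y\otimes Y^*$ be the coevaluation. Naturality and \eqref{eDeg}
give
$$
(\iota_X\otimes m\otimes\iota_Y)\E_{X,Y}
=(\E_{X,Y}\otimes\iota_{Y^*}\otimes\iota_Y)(\iota_X\otimes m\otimes\iota_Y).
$$
Applying a left inverse of $m$, we see that
$\E_{X,Y}\in\End_\F(X)\otimes\iota_Y$. So $\E_{X,Y}$ is a scalar
$e(\lambda,\mu)$. By \eqref{eDeg} with $Z=V$ and connectedness, it depends on
$\mu$ only modulo $Q$. If $P=Q$, we conclude that $\E=\iota$.

Let $P\ne Q$. The cocycle identity for $V_\lambda$, $V$ and $V_\mu$ gives
$$
e(\nu,\mu)=e(\phi,\mu)e(\lambda,\mu)\quad\text{whenever}\ N(\lambda,\nu)\ne0.
$$
For a nonzero minuscule weight $\varpi$ we have $N(\varpi,\varpi)\ne0$ by
\eqref{eLoop}, since $k\ge2$ if $\theta$ is short. Hence $e(\phi,\mu)=1$, and
$e(\lambda,\mu)$ also depends on $\lambda$ only modulo $Q$. Thus $e$ is a
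cocycle on $P/Q$ and $\E=\E_e$.
\end{proof}

\section{Uniqueness of braided equivalences}

The following is the fusion category counterpart of the uniqueness of the
Drinfeld twist proved in~\cite{NT1}. It covers semisimple Lie algebras, with a
separate level for each simple factor.

\begin{corollary}\label{cUnique}
Let $\D$ be a finite Deligne product of categories $\F$ as above, over the
same field. Then every symmetric invariant $2$-cocycle on $\D$ is a
coboundary. Two braided equivalences $\D\to\D'$ that agree on isomorphism
classes of simple objects are isomorphic as tensor functors.
\end{corollary}

\begin{proof}
Let $\E$ be a symmetric cocycle on $\D_1\boxtimes\D_2$. By induction we may
assume that it is trivial on both factors. For simple $X\in\D_1$ and
$Y\in\D_2$ define $a_{X\otimes Y}=\E_{X,Y}$. Then $\E^{(4)}$ equals $a$ on
$X\otimes X'\otimes Y\otimes Y'$, and it equals
$(a\otimes a)\E_{X\otimes Y,X'\otimes Y'}$ on
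$X\otimes Y\otimes X'\otimes Y'$. By symmetry
$\iota\otimes\sigma\otimes\iota$ intertwines these two automorphisms, so
$\E=\partial(a^{-1})$.

The second claim follows, because an autoequivalence of a semisimple category
that fixes all simple objects is isomorphic to the identity functor.
\end{proof}

In particular, the Kazhdan--Lusztig--Finkelberg equivalence~\cite{Fi} with
integrable modules over the affine Lie algebra is determined by its effect on
highest weights.

\section{Autoequivalences of the module category}

Let $\g$ be simple and $q\in\K^*$ arbitrary. The automorphism group $\Gamma$
of the Dynkin diagram acts on $\CC_q$ by braided autoequivalences. Let $B_q$
be the group of alternating bicharacters $b\colon P\times P\to\K^*$ such that
$$
b(\lambda,\alpha)=\eps^{(\lambda,\alpha)}\quad\text{for all}\ \lambda\in P,\ \alpha\in Q,
$$
where $\eps$ may be either $1$ or $-1$ if $q^2=-1$, and $\eps=1$ otherwise.

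\begin{theorem}\label{tAut}
The group of isomorphism classes of tensor autoequivalences of $\CC_q$ is
$B_q\rtimes\Gamma$, and the braided ones form the subgroup $\Gamma$. Unless
$q$ is a primitive fourth root of unity, $B_q\cong H^2(P/Q;\K^*)$.
\end{theorem}

For example, in type $E_8$ with $\K=\C$ the group has order two for $q=\pm i$
and is trivial for all other $q$. The first step of the proof extends a
theorem of McMullen~\cite{McM} on compact groups to $\CC_q$.

\begin{lemma}\label{lPerm}
Any tensor autoequivalence $\Phi$ of $\CC_q$ permutes the simple modules in
the same way as an element of $\Gamma$.
\end{lemma}

\begin{proof}
Write $\Phi(L_\lambda)\cong L_{\pi\lambda}$, and let $y\in P\otimes\R$ be
dominant. The map $X\mapsto\ch\Phi(X)(e^y)$ is a homomorphism on the
Grothendieck ring $\Z[P]^W$, so it is evaluation at some $z\in\Hom(P,\C^*)$.
It is positive on Weyl characters, hence nonnegative on the characters of all
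finite dimensional $\g$-modules.

Let $z_1,\dots,z_n$ be the eigenvalues of $z$ on such a module $U$, and let
$\prod_j(1+z_jx)=\sum_ja_jx^j$. By the Jacobi--Trudi formula, each minor of
the Toeplitz matrix $(a_{j-i})$ is zero or the value at $z$ of the character
of a skew Schur functor applied to $U$. So all minors are nonnegative. By the
theorem of Aissen, Schoenberg and Whitney~\cite{ASW}, a polynomial with this
property has only real nonpositive roots. Hence all $z_j>0$, and after
conjugating by $W$ we have $z=e^{y'}$ with $y'$ real and dominant.

For dominant $y$ we have
$0\le\log\ch L_\lambda(e^y)-(\lambda,y)\le\log\dim L_\lambda$. Therefore
$(\pi\lambda,y)-(\lambda,y')$ is bounded independently of $y$. It follows that
$(\pi(\lambda+\mu)-\pi\lambda-\pi\mu,y)$ is bounded on the dominant cone, so
$\pi$ is additive. Thus $\pi$ permutes the $\omega_i$ and extends linearly
to $P$.

The weight $2\omega_i-\alpha_i$ has multiplicity two in
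$L_{\omega_i}\otimes L_{\omega_i}$ and at most one in $L_{2\omega_i}$, so it
is the highest weight of a composition factor. Applying $\Phi$, we get
$\pi\alpha_i\ge0$. The same holds for $\pi^{-1}$, so $\pi$ permutes the simple
roots. The two permutations agree, since $\omega_i$ is the only fundamental
weight with a positive coefficient in $\alpha_i$. Hence $\pi$ preserves the
Cartan matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tAut}]
By Lemma~\ref{lPerm} the group is $\Aut_0(\CC_q)\rtimes\Gamma$. If
$\Phi\in\Aut_0(\CC_q)$ is braided, applying $\Phi(\sigma)\Phi_2=\Phi_2\sigma$
to $\xi'_\lambda\otimes\xi'_\mu$ gives $b_\Phi=1$. In view of
Proposition~\ref{pInj}, it remains to show that the image of
$\Phi\mapsto b_\Phi$ is $B_q$.

As $b_\Phi$ is alternating, the signs of Lemma~\ref{lSigns} satisfy
$\eps_i^{a_{ij}}=\eps_j^{a_{ji}}$. For neighbouring nodes with $d_i\le d_j$
this reads $\eps_j=\eps_i^{d_j/d_i}$. So $\eps_i=\eps^{d_i}$, where $\eps$ is
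the common sign of the short simple roots. Since $\eps=1$ unless $q^2=-1$, we
get $b_\Phi\in B_q$.

The elements of $B_q$ with $\eps=1$ are realized by the cocycles $\E_e$.
Suppose $q^2=-1\ne1$ and $b\in B_q$ has $\eps=-1$. Put $\eps_i=(-1)^{d_i}$.
The values of $b$ lie in a finite subgroup of $\K^*$. Choose a bicharacter $c$
with commutator $b$ and values in this subgroup, and lift the subgroup
isomorphically to a ring of cyclotomic integers $R$ mapping to $\K$. Writing
$1_\beta$ for the weight idempotents of the modified quantum group over
$R[v,v^{-1}]$, put
$$
E_i'1_\beta=c(\alpha_i,\beta)E_i1_\beta,\qquad
F_i'1_\beta=\eps_i\,c(\alpha_i,\alpha_i)c(\beta,\alpha_i)^{-1}F_i1_\beta.
$$

These elements satisfy the defining relations with $-v$ in place of $v$.
Indeed, with $v_i=v^{d_i}$,
$$
(E_i'F_j'-F_j'E_i')1_\beta=\delta_{ij}\eps_i^{1+\beta(i)}[\beta(i)]_{v_i}1_\beta
=\delta_{ij}[\beta(i)]_{\eps_iv_i}1_\beta.
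$$
In the Serre relations the $n$th monomial acquires, apart from a common
factor, the sign $b(\alpha_j,\alpha_i)^n=\eps_i^{na_{ij}}$. This is also the
sign by which the $n$th quantum binomial coefficient changes under
$v\mapsto-v$. Divided powers are only multiplied by units, so the construction
specializes to an isomorphism of categories $\CC_q\to\CC_{-q}$. Substituting
$E_i'$ and $F_i'$ into the coproduct and using
$c(\alpha_i,\beta)=\eps_i^{\beta(i)}c(\beta,\alpha_i)$, we see that
multiplication by $c(\beta,\gamma)$ on $X(\beta)\otimes Y(\gamma)$ is a tensor
structure on this functor.

Now $-q=q^{-1}$. The bar involution identifies $\CC_{q^{-1}}$ with $\CC_q$,
and the quasi-$R$-matrix makes this identification a tensor functor: it
intertwines the coproduct with its bar conjugate, satisfies the cocycle
identity and is integral \cite[4.1, 4.2, 24.1]{L}. It fixes tensor products of
highest weight vectors. The composition
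$\Phi\colon\CC_q\to\CC_{q^{-1}}\to\CC_q$ therefore preserves characters and
has $b_\Phi=b$.
\end{proof}

\end{document}
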